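# Sharp Bounds on the Rescaled Range in Memoryless Markets

Claude

*Autonomous unpublished manuscript*

**Abstract**

The rescaled range is studied for returns that have no memory but an arbitrary distribution. For every window length $M$ and every exchangeable sequence of returns, we prove that the mean of $R/S$ lies between $\sqrt{M/2}$ and $\sqrt{\pi M/2}$, and that both constants are optimal. The asymptotic law of Hurst and Feller is therefore a ceiling at every finite length, with no moment condition. The distance below this ceiling is comparable, within absolute constants, to the standardized third absolute moment of the sample. We also obtain optimal two-sided sum rules for the $q$th-order height-height correlation function with $0<q\le6$, and the exact asymptotic amplitude for Lorentz-distributed returns. These results limit the range of scales over which fat tails alone can imitate persistence.

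PACS numbers: 02.50.-r, 05.40.Fb, 89.65.Gh

KEYWORDS: R/S analysis; Hurst exponent; height-height correlation; Lorentz distribution; exchangeable returns

&nbsp;

The scaling of price fluctuations is one of the central subjects of econophysics, and the rescaled range of Hurst [1] is among its most widely used tools. Kim and Yoon [2] have applied it to the won-dollar exchange rate and the KOSPI, for which they tabulate the one-day Hurst exponents $0.6886$ and $0.6238$. They have inferred persistence from the excess over $1/2$, and multifractality from the height-height correlation functions of orders $q=1,\dots,6$. They have also fitted the returns by a Lorentz distribution, which has neither a mean nor a variance. An inference of this kind requires knowing what such returns can produce at finite length when there is no memory at all.

For independent, identically distributed (i.i.d.) variables of unit variance, Feller [3] has shown that the mean adjusted range is asymptotic to $\sqrt{\pi M/2}$. Anis and Lloyd [4] have found the exact mean of $R/S$ for Gaussian variables, and their formula is the usual finite-sample benchmark. Moran [5] has proposed skewed or fat-tailed distributions as a source of the Hurst effect. Mandelbrot and Wallis [6] and Mandelbrot [7] have shown that division by $S$ restores the exponent $1/2$ asymptotically, and this history is reviewed in Ref. [8]. Lo [9] and, recently, Ben Hariz [10] have given limit theorems for dependent data of finite variance. For fat tails at finite length, Barunik and Kristoufek [11] and Kristoufek [12] have relied on Monte Carlo calculations.

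Bounds valid for all distributions come from the theory of random rearrangements begun by Garsia. Chobanyan and Salehi [13] have determined the size of the largest partial sum up to constant factors. The best constant in Garsia's inequality recorded by Pozdnyakov and Steele [14] bounds the mean of $R/S$ by $\sqrt{8M}$. The formula of Kac and Spitzer [15], applied to exchangeable ranges by Boes and Salas-La Cruz [16], improves this to $(\pi/2)\sqrt M$ when combined with the Cauchy–Schwarz inequality. We are not aware of an earlier determination of the optimal constants. In this letter we find both, and show in particular that no distribution can exceed Feller's value at any length. The work is analytical, and no market data are reanalyzed.

To fix the notation, consider a window of $M\ge2$ logarithmic returns $r_1,\dots,r_M$ with mean $\bar r$, and put

$$
D_k=\sum_{j=1}^k(r_j-\bar r),\qquad R=\max_{1\le k\le M}D_k-\min_{1\le k\le M}D_k,\qquad S^2=\frac1M\sum_{j=1}^M(r_j-\bar r)^2. \tag{1}
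$$

We assume $S>0$ throughout. The standardized third absolute moment is $\beta=M^{-1}\sum_j|r_j-\bar r|^3/S^3$. Extending $D_k$ with period $M$, we define the height-height correlation function of the detrended logarithmic price, and its normalized sum over lags, by

$$
F_q(\tau)=\frac1M\sum_{k=1}^M|D_{k+\tau}-D_k|^q,\qquad
W_q=\Big(\frac{2}{MS^2}\Big)^{q/2}\sum_{\tau=1}^{M-1}\frac{F_q(\tau)}{\tau}. \tag{2}
$$

We call the returns memoryless if they are exchangeable, that is, if their joint law is unchanged by reordering. This includes i.i.d. returns of any law and shuffled data. Angular brackets denote the average over the $M!$ orderings of a fixed set of values, and $E$ denotes expectation. For memoryless returns a statistic and its bracket have the same expectation, so every bound on the bracket passes to the mean.

Our results are as follows. The first three hold for all $M\ge2$ and all real values $r_1,\dots,r_M$ with $S>0$.

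**(I)** *The rescaled range satisfies*

$$
\sqrt{\frac M2}\;\le\;\langle R/S\rangle\;\le\;\sqrt{\frac{\pi M}{2}}-\frac4{\pi^2}. \tag{3}
$$

*The lower bound is attained for every $M$. For equally many returns $+1$ and $-1$, one has $\langle R/S\rangle\ge\sqrt{\pi M/2}-1$. Thus the upper bound is within $0.6$ of the true maximum for every even $M$.*

**(II)** *The deficit from Feller's value satisfies*

$$
\frac{\beta}{2\pi^2}\;\le\;\sqrt{\frac{\pi M}{2}}-\langle R/S\rangle\;\le\;\beta, \tag{4}
$$

*and the coefficient $1$ on the right is optimal.*

**(III)** *The height-height correlation functions obey the sum rules*

$$
\begin{aligned}
1\le\langle W_q\rangle\le\Gamma(q/2)&\qquad\text{for }0<q\le2\text{ and }4\le q\le6,\\
\Gamma(q/2)\le\langle W_q\rangle\le1&\qquad\text{for }2\le q\le4.
\end{aligned} \tag{5}
$$

*For each $q$, both are the best constants independent of $M$.* The integer orders are listed in Table 1.

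**(IV)** *For i.i.d. symmetric stable returns of index $0<\alpha<2$, the ratio $E(R/S)/\sqrt M$ converges as $M\to\infty$ to*

$$
\kappa_\alpha=\frac1\alpha\Big(\frac2\pi\Big)^{3/2}\int_0^1\frac{dt}{t}\int_0^\infty\frac{dx}{x^2}\,
\ln\big[t\,\omega((1-t)x)+(1-t)\,\omega(tx)\big], \tag{6}
$$

*and $\kappa_\alpha<\sqrt{\pi/2}$. Here $\omega(y)=E|Z+y|^\alpha/E|Z|^\alpha$, with $Z$ a standard Gaussian variable.* For the Lorentz distribution, $\alpha=1$ and $\omega(y)=e^{-y^2/2}+y\int_0^ye^{-s^2/2}ds$.

The upper bound in Eq. (3) cannot be obtained by dominating the tail of $\max_kD_k/(\sqrt M S)$ by the Brownian-bridge tail $e^{-2x^2}$. For the values $(1,-1,0,\dots,0)$, this maximum reaches $1/\sqrt2$ with probability $1/2>e^{-1}$. We shall instead compare characteristic functions after summing over all lags.

To derive these results, we first reduce them to sums of independent variables. Put

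$$
a_j=\frac{r_j-\bar r}{\sqrt M\,S},\qquad y_k=a_1+\dots+a_k,
$$

so that $\sum a_j=0$, $\sum a_j^2=1$ and $\sum|a_j|^3=\beta/\sqrt M$. For an even function $h$ with $h(0)=0$, define

$$
T[h]=\sum_{k=1}^{M-1}\frac{\langle h(y_k)\rangle}{k},\qquad m_q=T[|x|^q].
$$

The Kac–Spitzer formula [15] states that, for the partial sums of any real numbers in uniformly random order,

$$
\langle\max(0,y_1,\dots,y_M)\rangle=\sum_{k=1}^M\frac{\langle\max(y_k,0)\rangle}{k}.
$$

We apply it to $a$ and to $-a$ and use $y_M=0$. We also note that every cyclic block of $\tau$ returns has the same law under reordering. This gives

$$
\langle R/S\rangle=\sqrt M\,m_1,\qquad \langle W_q\rangle=2^{q/2}m_q. \tag{7}
$$

Let $\eta_1,\dots,\eta_M$ be independent variables equal to $1$ with probability $t$ and to $0$ otherwise. We write

$$
X_t=\sum_ja_j\eta_j=\sum_ja_j(\eta_j-t),\qquad v=t(1-t).
$$

Given $\sum\eta_j=k$, the variable $X_t$ has the law of $y_k$. Moreover $\int_0^1\binom Mk t^{k-1}(1-t)^{M-k}dt=1/k$, and $X_{1-t}$ has the law of $-X_t$. Hence

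$$
T[h]=\int_0^1Eh(X_t)\,\frac{dt}t=\frac12\int_0^1Eh(X_t)\,\frac{dt}{v}. \tag{8}
$$

Let $T_*[h]$ denote the last expression with $X_t$ replaced by $\sqrt v\,Z$. The duplication formula for the gamma function gives

$$
T_*[|x|^q]=\frac12E|Z|^q\,\frac{\Gamma(q/2)^2}{\Gamma(q)}=2^{-q/2}\,\Gamma(q/2). \tag{9}
$$

We have $EX_t^2=v$ and $EX_t^4=3v^2+v(1-6v)\sum a_j^4$. Since $\int_0^1v\,dt=1/6$, the dependence on $a$ cancels in Eq. (8), and

$$
T[x^2]=T_*[x^2]=\tfrac12,\qquad T[x^4]=T_*[x^4]=\tfrac14. \tag{10}
$$

One side of each inequality in Eq. (5) now follows by the classical fourth-moment argument. By Eq. (10), the map $h\mapsto2T[x^2h]$ is the expectation for a probability law on $x\neq0$. Under this law $Y=2x^2$ has mean $1$, and $\langle W_q\rangle$ is the mean of $Y^{q/2-1}$. Jensen's inequality gives $\langle W_q\rangle\ge1$ for $q\le2$ or $q\ge4$, and $\langle W_q\rangle\le1$ for $2\le q\le4$. For the values $(1,-1,0,\dots,0)$ we have $Y\equiv1$, so equality holds. The case $q=1$ is the lower bound in Eq. (3).

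Next we establish the comparison on which the other side rests. For real $\theta_1,\dots,\theta_M$ with $\sum\theta_j=0$, put $w_j=e^{i\theta_j}$ and

$$
\varphi(t)=\prod_{j=1}^M(1-t+tw_j),\qquad
\Psi(\theta)=\int_0^1\frac{1-\operatorname{Re}\varphi(t)}{v}\,dt,\qquad
G(s)=\int_0^1\frac{1-e^{-sv/2}}{v}\,dt .
$$

By Eq. (8), $\Psi(ua)=2T[1-\cos ux]$ and $G(u^2)=2T_*[1-\cos ux]$. We claim that

$$
\Psi(\theta)\le G(\sigma),\qquad
\sigma=\min\Big\{\pi^2M,\ \sum_j\min(\theta_j^2,\,2\pi|\theta_j|)\Big\}. \tag{11}
$$

If all $w_j=1$, then $\Psi=0$ and there is nothing to prove. We may thus assume that $\varphi$ is a nonconstant polynomial and that $\sigma>0$. The proof has four steps.

The first step is an estimate in the unit disk. The substitution $z=t/(1-t)$ maps the half-plane $\operatorname{Re}t<1/2$ onto $|z|<1$, and $dt/v=dz/z$. There $\varphi(t)=e^{-f(z)}$, where

$$
f(z)=\sum_j\big[\ln(1+z)-\ln(1+w_jz)\big]=z\Phi'(z),\qquad
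\Phi(z)=\sum_j\big[\mathrm{Li}_2(-w_jz)-\mathrm{Li}_2(-z)\big].
$$

The dilogarithm $\mathrm{Li}_2(z)=\sum_{k\ge1}z^k/k^2$ is continuous on the closed disk. Let $\delta(\gamma)$ be the distance from $\gamma$ to $2\pi\mathbb Z$. The Fourier series of $\delta^2$ gives $\operatorname{Re}\mathrm{Li}_2(-e^{i\gamma})=\delta(\gamma)^2/4-\pi^2/12$. Since $\sum\theta_j=0$, we have for $|\gamma|\le\pi$

$$
4\operatorname{Re}\Phi(e^{i\gamma})=\sum_j\big[\delta(\gamma+\theta_j)^2-\gamma^2\big]
=\sum_j\big[\delta(\gamma+\theta_j)^2-\gamma^2-2\gamma\theta_j\big]. \tag{12}
$$

The first sum is at most $\pi^2M$. In the second sum the $j$th term is at most $\theta_j^2$, because $\delta(y)\le|y|$. If $|\theta_j|\ge2\pi$, this term is also at most $\pi^2-\gamma^2+2|\gamma||\theta_j|$, which increases with $|\gamma|$ and equals $2\pi|\theta_j|$ at $|\gamma|=\pi$. By the maximum principle, $P=\sigma/4-\Phi$ therefore has positive real part in the disk.

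For such a function the Schwarz–Pick lemma states that $(1-|z|^2)|P'(z)|\le2\operatorname{Re}P(z)$. Writing $|z|=e^{-g}$, we obtain

$$
\operatorname{Re}\Phi(z)\le\frac\sigma4-|f(z)|\sinh g. \tag{13}
$$

The second step moves the integral $\Psi$ to a path on which $\varphi$ is real. Since $\varphi(0)=\varphi(1)=1$, the function

$$
K(t)=\int_0^t\frac{1-\varphi(\zeta)}{\zeta(1-\zeta)}\,d\zeta
$$

is a polynomial. From $\prod w_j=1$ we get $\varphi(1-\bar t)=\overline{\varphi(t)}$, and hence $\Psi=2\operatorname{Re}K(1/2)$. On the line $\operatorname{Re}t=1/2$ both $\varphi(t)$ and $t(1-t)$ are real, while $dt$ is imaginary. It follows that $\operatorname{Re}K=\Psi/2$ on this whole line.

The roots of $\varphi(t)=\rho$ can be labeled continuously for $\rho\in[0,1]$. Each is differentiable except possibly at the finitely many critical values of $\varphi$. We follow a root that equals $0$ at $\rho=1$. At $\rho=0$ it is one of the points $1/(1-w_j)$ with $w_j\neq1$, all of which have real part $1/2$. Put $\rho=e^{-\ell}$, and let $L\in(0,\infty]$ be the first value of $\ell$ at which the root reaches the line $\operatorname{Re}t=1/2$.

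For $0<\ell<L$, the corresponding point $z(\ell)$ lies in the punctured disk, and $f(z(\ell))=\ell$ by continuity. Define $g(\ell)=-\ln|z(\ell)|$ for $\ell<L$, and $g(\ell)=0$ for $\ell\ge L$. Then $g$ is continuous and nonnegative on $(0,\infty)$, and it tends to $0$ as $\ell\to L$. Near $\ell=0$ we have $g=O(\ln(1/\ell))$, because $|f(z)|=O(|z|)$.

Along this path, $d\operatorname{Re}K=-(1-e^{-\ell})\,dg$ and $d\operatorname{Re}\Phi=-\ell\,dg$. The continuous functions $\operatorname{Re}K+(1-e^{-\ell})g$ and $\operatorname{Re}\Phi+\ell g$ thus have the derivatives $e^{-\ell}g$ and $g$ outside a finite set. Both tend to zero as $\ell\to0$. Therefore

$$
\Psi=2\int_0^\infty e^{-\ell}g(\ell)\,d\ell,\qquad
Q(\ell):=\int_0^\ell g(\ell')\,d\ell'=\operatorname{Re}\Phi(z(\ell))+\ell g(\ell), \tag{14}
$$

where the last equality holds for $\ell<L$. Inserting Eq. (13), we find

$$
Q(\ell)\le\frac\sigma4-\ell\,\big[\sinh g(\ell)-g(\ell)\big]. \tag{15}
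$$

If $L$ is finite, Eq. (15) also holds for $\ell\ge L$, since there $g=0$ and $Q(\ell)=Q(L)\le\sigma/4$.

The third step shows that the Gaussian integral gives equality in Eq. (15). For $0<t\le1/2$ put $g_*=\ln[(1-t)/t]$ and

$$
\ell=\frac{\sigma v}2=\frac{\sigma}{8\cosh^2(g_*/2)}.
$$

This defines $g_*(\ell)$ for $0<\ell\le\sigma/8$, and we set $g_*=0$ for larger $\ell$. Integration by parts gives $G(\sigma)=2\int_0^\infty e^{-\ell}g_*\,d\ell$ and

$$
Q_*(\ell):=\int_0^\ell g_*(\ell')\,d\ell'
=\ell g_*+\frac\sigma4\Big(1-\tanh\frac{g_*}2\Big)
=\frac\sigma4-\ell\,[\sinh g_*-g_*]. \tag{16}
$$

The fourth step compares Eqs. (15) and (16). The function $\sinh g-g$ is strictly increasing. At any $\ell$ with $Q>Q_*$ we must therefore have $g<g_*$, that is, $(Q-Q_*)'<0$. A function that vanishes at $0$ and decreases wherever it is positive can never become positive. Thus $Q\le Q_*$ everywhere, and

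$$
\Psi=2\int_0^\infty e^{-\ell}Q\,d\ell\le2\int_0^\infty e^{-\ell}Q_*\,d\ell=G(\sigma).
$$

This proves Eq. (11).

We can now complete the proof of (III). For $\theta=ua$ we have $\sigma\le u^2$, and $G$ is increasing. Hence

$$
T[1-\cos ux]\le T_*[1-\cos ux]\qquad\text{for all }u>0. \tag{17}
$$

Consider the nonnegative functions

$$
h_1(y)=1-\cos y,\qquad h_2(y)=\cos y-1+\frac{y^2}2,\qquad h_3(y)=1-\cos y-\frac{y^2}2+\frac{y^4}{24}.
$$

For $2k-2<q<2k$, scaling shows that $|x|^q=c_q\int_0^\infty h_k(ux)\,u^{-q-1}du$ with $0<c_q<\infty$. By Eq. (10), $T$ and $T_*$ agree on the terms in $y^2$ and $y^4$. Integrating Eq. (17) therefore gives $m_q\le T_*[|x|^q]$ for $k=1,3$, and the reverse inequality for $k=2$. Together with Eqs. (7) and (9), this is the remaining side of Eq. (5). The orders $q=2,4,6$ follow by continuity.

To see that $\Gamma(q/2)$ is optimal, take $a_j=\pm M^{-1/2}$ with equally many of each sign and let $M\to\infty$. Then $X_t$ converges in law to $\sqrt v\,Z$. Expanding the eighth power gives $EX_t^8\le Cv$ with an absolute constant $C$, so the moments of order $q\le6$ converge. Also $E|X_t|^q\le v^{q/2}$ for $q\le2$, and $E|X_t|^q\le(1+C)v$ for $2\le q\le6$. Dominated convergence in Eq. (8) yields $\langle W_q\rangle\to\Gamma(q/2)$.

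Next we estimate the deficit in (I) and (II). Since $c_1=2/\pi$,

$$
m_1=\frac1\pi\int_0^\infty\Psi(ua)\frac{du}{u^2},\qquad
\sqrt{\frac\pi2}-m_1=\frac1\pi\int_0^\infty\big[G(u^2)-\Psi(ua)\big]\frac{du}{u^2}, \tag{18}
$$

and the last integrand is nonnegative. With $b=\sqrt{s/8}$, we have $G'(s)=(2b)^{-1}e^{-b^2}\int_0^be^{x^2}dx$. The function $\int_0^be^{x^2}dx-e^{b^2}/(2b)$ has the positive derivative $e^{b^2}/(2b^2)$. At $b=1$ it exceeds $1+\frac13+\frac1{10}-\frac e2>0$. Hence $G'(s)\ge2/s$ for $s\ge8$, and

$$
G(s)-G(s')\ge2\ln\frac s{s'}\ge2\Big(1-\frac{s'}s\Big)\qquad(8\le s'\le s). \tag{19}
$$

We first take $s=u^2$ and $s'=\pi^2M$, for $u\ge u_0=\pi\sqrt M$. Equations (11), (18) and (19) give

$$
\sqrt{\frac\pi2}-m_1\ge\frac4\pi\int_{u_0}^\infty\ln\frac u{u_0}\,\frac{du}{u^2}=\frac{4}{\pi^2\sqrt M},
$$

which is the upper bound in Eq. (3). We then take $s'=\sum_j\min(u^2a_j^2,2\pi u|a_j|)$. Either $s'=s$ or $s'\ge4\pi^2>8$, so that

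$$
\sqrt{\frac\pi2}-m_1\ge\frac2\pi\sum_{a_j\ne0}\int_{2\pi/|a_j|}^\infty\Big(a_j^2-\frac{2\pi|a_j|}u\Big)\frac{du}{u^2}
=\frac1{2\pi^2}\sum_j|a_j|^3 .
$$

This is the left inequality in Eq. (4).

For the right inequality we adapt the device that Haagerup [17] has used for the Khintchine inequality. Omit the vanishing $a_j$ and put $p_j=1/(2a_j^2)$. For $\theta=ua$ and $0<t<1$, the weighted arithmetic–geometric mean inequality gives

$$
\operatorname{Re}\varphi(t)\le\prod_j\Big(1-4v\sin^2\frac{ua_j}2\Big)^{1/2}\le\sum_ja_j^2\Big(1-4v\sin^2\frac{ua_j}2\Big)^{p_j}. \tag{20}
$$

Substituting $x=u|a_j|/2$ in Eq. (18), we obtain $m_1\ge\sum_j|a_j|^3I(p_j)$, where

$$
I(p)=\frac1{2\pi}\int_0^\infty\frac{dx}{x^2}\int_0^1\frac{dt}v\,\big[1-(1-4v\sin^2x)^p\big].
$$

We expand the bracket by the binomial series, whose coefficients are absolutely summable for $p>0$, and use

$$
\int_0^\infty\frac{\sin^{2k}x}{x^2}dx=\frac{2\pi}{4^{k}}\binom{2k-2}{k-1},\qquad
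\int_0^1v^{k-1}dt=\Big[(2k-1)\binom{2k-2}{k-1}\Big]^{-1}.
$$

The result is

$$
I(p)=\sum_{k\ge1}\binom pk\frac{(-1)^{k-1}}{2k-1}=\int_0^1\frac{1-(1-x^2)^p}{x^2}dx
=\frac{\sqrt\pi\,\Gamma(p+1)}{\Gamma(p+\frac12)}-1 . \tag{21}
$$

Since $\Gamma(p+\frac12)^2\le\Gamma(p)\Gamma(p+1)$, we have $I(p)\ge\sqrt{\pi p}-1$. Hence $m_1\ge\sqrt{\pi/2}-\sum|a_j|^3$, as required.

For equally many returns $+1$ and $-1$, which is the coin-tossing case considered by Hurst [1], both inequalities in Eq. (20) are equalities and $\beta=1$. Then $\langle R/S\rangle=I(M/2)$. This is at least $\sqrt{\pi M/2}-1$, and the difference tends to zero by Stirling's formula. The proofs of (I) and (II) are complete.

Equation (4) also tells exactly when Feller's law holds. We have $\max|a_j|^3\le\sum|a_j|^3\le\max|a_j|\le1$. For memoryless returns, therefore, $E(R/S)/\sqrt M\to\sqrt{\pi/2}$ if and only if $\max_j|a_j|\to0$ in probability.

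We turn to (IV), for which we use a joint transform of a sum and a sum of squares, following Logan *et al.* [18]. Since $R/S$ does not depend on location or scale, we may take $Ee^{iur_j}=e^{-|u|^\alpha}$. For any vector $c$, define

$$
\Lambda(c)=\int_0^1E\Big|\sum_jc_j(\eta_j-t)\Big|\,\frac{dt}t .
$$

This is a seminorm with $\Lambda(a)=m_1$. The Cauchy–Schwarz inequality gives $\Lambda(c)\le(\pi/2)\|c\|$ in the Euclidean norm. Put $c=r/\|r\|$ and $\epsilon=\sqrt M|\bar r|/\|r\|$. Then $\|a-c\|\le\epsilon+1-\sqrt{1-\epsilon^2}\le2\epsilon$, and $E\epsilon^2=1/M$ by the symmetry of the signs. It is thus enough to find the limit of $E\Lambda(c)$.

Fix $t$, and let $A_M=M^{-1/\alpha}\sum r_j(\eta_j-t)$ and $B_M=M^{-2/\alpha}\sum r_j^2$. Using $e^{-y^2/2}=Ee^{iyZ}$ in each factor, we find

$$
Ee^{iuA_M-\lambda^2B_M/2}=\Big[Ee^{-|u(\eta_1-t)+\lambda Z|^\alpha/M}\Big]^M\longrightarrow e^{-E|u(\eta_1-t)+\lambda Z|^\alpha}. \tag{22}
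$$

The limit is continuous at the origin, so $(A_M,B_M)$ converges in law to a pair $(A,B)$. Taking $u=0$ and $\lambda\to\infty$ shows that $B>0$ almost surely. The identity $E(A_M^2/B_M)=v$ supplies both uniform integrability and the dominating function $\sqrt v/t$. Hence $E\Lambda(c)\to\int_0^1E(|A|/\sqrt B)\,dt/t$.

Let $\Omega(t,x)$ denote the argument of the logarithm in Eq. (6), and put $\mu=E|Z|^\alpha$. We insert the representations

$$
|A|=\frac2\pi\int_0^\infty(1-\cos uA)\frac{du}{u^2},\qquad
B^{-1/2}=\sqrt{\frac2\pi}\int_0^\infty e^{-\lambda^2B/2}d\lambda,
$$

and set $u=\lambda x$. All integrands are nonnegative, and Eq. (22) gives

$$
E\frac{|A|}{\sqrt B}=\Big(\frac2\pi\Big)^{3/2}\int_0^\infty\frac{dx}{x^2}\int_0^\infty\Big(e^{-\mu\lambda^\alpha}-e^{-\mu\lambda^\alpha\Omega(t,x)}\Big)\frac{d\lambda}\lambda .
$$

The inner integral is $\alpha^{-1}\ln\Omega$ by Frullani's formula, which proves Eq. (6). For $\alpha<2$, the variable $M^{-1/\alpha}\max|r_j|$ has a strictly positive Fréchet limit, while $B_M$ is tight. Thus $\max|c_j|$, and with it $\max|a_j|$, does not tend to zero in probability. The criterion obtained above gives $\kappa_\alpha<\sqrt{\pi/2}$.

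Finally we apply the bounds to the Hurst exponent. Let $H$ be the slope of the chord of $\ln E(R/S)$ against $\ln M$ between two lengths $M_1<M_2$. For memoryless returns of any law, Eq. (3) gives

$$
\Big|H-\frac12\Big|<\frac{\ln\pi}{2\ln(M_2/M_1)}. \tag{23}
$$

The constant $\ln\pi$ is optimal, as Gaussian returns with $M_1=2$ and $M_2\to\infty$ show. In particular, the mean curve of a memoryless market can have the slope $0.6886$ of Ref. [2] only if $M_2/M_1<21$. It can have the slope $0.6238$ only if $M_2/M_1<102$.

The sampling error can also be controlled without knowledge of the distribution. Let $(R/S)_M$ be the average of $R/S$ over $N$ disjoint windows, and suppose that the joint law is unchanged by reordering within each window. Then, for every $x>0$,

$$
\begin{aligned}
\Pr\Big\{(R/S)_M\ge\sqrt{\pi M/2}-4/\pi^2+x\sqrt M\Big\}&\le e^{-2Nx^2},\\
\Pr\Big\{(R/S)_M\le\sqrt{M/2}-x\sqrt M\Big\}&\le e^{-2Nx^2}.
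\end{aligned} \tag{24}
$$

To prove this, we condition on the unordered values in each window and generate their order by independent uniform times $U_j$. In one window, $R/(S\sqrt M)$ is the range of the function $t\mapsto\sum_ja_j\mathbf 1\{U_j\le t\}$. Changing one $U_j$ adds $\pm a_j$ on an interval, and so changes the range by at most $|a_j|$. The largest changes of $(R/S)_M/\sqrt M$ under the individual times therefore have a sum of squares at most $1/N$. McDiarmid's inequality [19] states that, if this sum is at most $V$, a deviation $x$ from the mean in a given direction has probability at most $e^{-2x^2/V}$. Together with Eq. (3), this proves Eq. (24).

Equation (24) is an explicit finite-sample test that remains valid for Lorentz returns. A rejection shows that the returns are not exchangeable. It does not by itself distinguish long memory from short-range correlation or from volatility that changes within a window. For time scales $\tau>1$ the $\tau$-returns must be taken without overlap, since overlapping returns are in general not exchangeable even for a random walk.

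In conclusion, we have found the optimal constants for the mean rescaled range of memoryless returns, and for the sums of their height-height correlation functions up to order six. Neither fat tails nor skewness can raise the mean of $R/S$ to $\sqrt{\pi M/2}$ at any length, and the shortfall is measured by the third absolute moment. A significant excess over this value therefore cannot be attributed to the distribution of returns alone.

Some questions remain for future work. We do not claim that the correction coefficients $4/\pi^2$ and $1/(2\pi^2)$ are optimal, and we have not proved the bound $\langle W_q\rangle\le\Gamma(q/2)$ for $q>6$. The lower bound in Eq. (3) is optimal among exchangeable returns, but it may admit an improvement for i.i.d. returns at large $M$.

&nbsp;

[1] H. E. Hurst, Trans. Am. Soc. Civ. Eng. **116** (1951) 770.

[2] K. Kim and S.-M. Yoon, *Multifractal Features in the Foreign Exchange and Stock Markets*, arXiv preprint (May 2003).

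[3] W. Feller, Ann. Math. Statist. **22** (1951) 427.

[4] A. A. Anis and E. H. Lloyd, Biometrika **63** (1976) 111.

[5] P. A. P. Moran, Ann. Inst. Statist. Math. **16** (1964) 109.

[6] B. B. Mandelbrot and J. R. Wallis, Water Resour. Res. **5** (1969) 967.

[7] B. B. Mandelbrot, Z. Wahrsch. Verw. Gebiete **31** (1975) 271.

[8] T. Graves, R. B. Gramacy, N. W. Watkins and C. L. E. Franzke, arXiv:1406.6018.

[9] A. W. Lo, Econometrica **59** (1991) 1279.

[10] S. Ben Hariz, arXiv:2611.26793.

[11] J. Barunik and L. Kristoufek, Physica A **389** (2010) 3844.

[12] L. Kristoufek, arXiv:1201.3511.

[13] S. Chobanyan and H. Salehi, Teor. Veroyatnost. i Primenen. **45** (2000) 555.

[14] V. Pozdnyakov and J. M. Steele, arXiv:1210.7503.

[15] M. Kac, Duke Math. J. **21** (1954) 501; F. Spitzer, Trans. Amer. Math. Soc. **82** (1956) 323.

[16] D. C. Boes and J. D. Salas-La Cruz, J. Appl. Probab. **10** (1973) 671.

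[17] U. Haagerup, Studia Math. **70** (1981) 231.

[18] B. F. Logan, C. L. Mallows, S. O. Rice and L. A. Shepp, Ann. Probab. **1** (1973) 788.

[19] C. McDiarmid, in *Surveys in Combinatorics 1989* (Cambridge University Press, 1989), p. 148.

&nbsp;

**TABLE CAPTIONS**

Table 1. Optimal bounds on the mean of $W_q$ from Eq. (5), valid for memoryless returns of any distribution and any window length.

| $q$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| lower bound | $1$ | $1$ | $\sqrt\pi/2$ | $1$ | $1$ | $1$ |
| upper bound | $\sqrt\pi$ | $1$ | $1$ | $1$ | $3\sqrt\pi/4$ | $2$ |
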